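\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ram}[1]{\hat R_r(#1)}

\begin{document}
\title{Size-Ramsey numbers of trees in many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size-Ramsey number $\ram{T}$ of a tree $T$ is the least number of edges in a graph that contains a monochromatic copy of $T$ however its edges are coloured with $r$ colours. Beck conjectured, and Dellamonica proved, that for fixed $r$ its order is given by a simple parameter $\beta(T)$. We determine how the constant in this theorem depends on $r$: every tree satisfies $\ram{T}=O(\beta(T)\,r^2\log r)$, and the factor $r^2\log r$ is best possible. For large trees of bounded degree we also find the order for each individual tree. It is $r^2(\beta(T)+|T|\log r)$, up to constants that depend neither on $r$ nor on the degree.
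\end{abstract}
\maketitle

\section{Introduction}

For graphs $G,F$ and an integer $r\ge2$, the notation $G\to_r F$ means that every $r$-colouring of the edges of $G$ has a monochromatic copy of $F$. The \emph{$r$-colour size-Ramsey number} of $F$ is
\[
\ram{F}=\min\{e(G):G\to_r F\}.
\]
Let $T$ be a tree on $n\ge2$ vertices with vertex classes $V_1,V_2$, and let $\Delta_i$ be the largest degree in $V_i$. Put
\[
\beta(T)=|V_1|\Delta_1+|V_2|\Delta_2 .
\]

For a fixed number of colours, trees are well understood. Beck~\cite{B83} proved that paths have linear size-Ramsey numbers, and Friedman and Pippenger~\cite{FP} extended this to trees of bounded degree. In 1990 Beck~\cite{B90} showed that $\hat R_2(T)\ge\beta(T)/4$ and conjectured that $\beta(T)$ is always the right order. Haxell and Kohayakawa~\cite{HK} obtained the upper bounds $O(\Delta n)$ and $O(\beta(T)\log\Delta)$, where $\Delta$ is the maximum degree. The conjecture was proved by Dellamonica~\cite{De} for every fixed $r$, with a constant depending on $r$.

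The growth in $r$ has been found only in special cases. For paths, Dudek and Pra\l{}at~\cite{DP} gave the lower bound $\Omega(r^2n)$ and Krivelevich~\cite{K} the upper bound $O(nr^2\log r)$. Beke, Li and Sahasrabudhe~\cite{BLS} recently showed that the upper bound is the truth, and Wang and Wang~\cite{WW} then determined the order for long even cycles. DeBiasio~\cite{DB} proved that $\ram{T}=\Omega(r^2\beta(T))$ for every tree other than a star, and that this is tight when $\beta(T)=\Omega(|V_1||V_2|)$. For general trees the dependence on $r$ remained open. As far as we know, not even the exponent of $r$ had been determined.

\smallskip

In this paper we solve this problem. We show (Theorem~\ref{thm:all}) that for every tree and every $r\ge2$,
\begin{equation}\label{eq:main1}
\ram{T}=O\big(\beta(T)\,r^2\log r\big).
\end{equation}
Paths show that no smaller function of $r$ will do. The proof does not use Dellamonica's theorem, so it also gives a new and short proof of Beck's conjecture.

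We then ask which trees need the logarithm. For all trees of maximum degree $\Delta$ on $n\ge n_0(r,\Delta)$ vertices we prove (Corollary~\ref{cor}) that
\begin{equation}\label{eq:main2}
\ram{T}=\Theta\big(r^2(\beta(T)+n\log r)\big).
\end{equation}
The constants in \eqref{eq:main1} and \eqref{eq:main2} are absolute. The lower bound in \eqref{eq:main2} holds whenever both classes have at least $r^6$ vertices. We do not know whether the upper bound does, so for an individual tree whose maximum degree is large compared with its order a gap of at most $O(\log r)$ remains.

\smallskip

We use a random host and first moment estimates, as in the plan that Dudek, Khoeini and Pra\l{}at~\cite{DKP} used for cycles versus a path, which goes back to~\cite{BKS}. There one explores a colour class of a sparse random graph by depth-first search and discards the vertices at which the search is stuck. The first moment method shows that there cannot be many of them. For trees the difficulty is that a vertex may lose its free neighbours while it is waiting for its children. We give two ways around this. In Section~\ref{sec:first} every vertex receives a fixed allowance of dead ends. In Section~\ref{sec:second} a depth-first search is interrupted from time to time, and the waiting branches are led out of a discarded set.

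\section{Preliminaries}

Logarithms are natural, and $\lambda=1+\log r$. Throughout, $C$ is a sufficiently large absolute constant divisible by $100$. We write $N_H(S)$ for the set of vertices with a neighbour in $S$ in the graph $H$. A subgraph is \emph{non-empty} if it has an edge.

Let $D_1,D_2\ge2$ and $m\ge1$ be integers, and put
\[
n_1=D_2m,\qquad n_2=D_1m,\qquad M=D_1D_2m=n_1D_1=n_2D_2 .
\]
A tree has \emph{type} $(D_1,D_2,m)$ if $|V_i|\le n_i$ and $\Delta_i\le D_i$ for $i=1,2$. Given a tree $T$ on $n$ vertices and $h\ge1$, let
\begin{equation}\label{eq:type}
B=\beta(T)+hn,\qquad D_i=\lceil B/|V_i|\rceil,\qquad m=\lceil |V_1||V_2|/B\rceil .
\end{equation}
Then $T$ has type $(D_1,D_2,m)$ and $D_i\ge\Delta_i+h$. If $|V_1||V_2|\ge B$, then $M\le8B$.

\smallskip

Our union bounds use three estimates. If $X$ is binomial and $k>0$, then Chernoff's bound gives
\begin{equation}\label{eq:tail}
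\Pr(X\ge k)\le(e\,\mathbb EX/k)^k .
\end{equation}
If $a>0$ and $t\ge\max\{1,N/a\}$, then
\begin{equation}\label{eq:count}
\sum_{j\le a}\binom Nj\le t^a(1+1/t)^N\le(et)^a .
\end{equation}
Finally, $erz\le z^{2\lambda}$ whenever $z\ge e$.

\smallskip

For $1\le\mu\le m$, let $G(\mu)$ be the random bipartite graph with parts $U_1,U_2$ of sizes $|U_i|=Crn_i$, in which the edges are present independently with probability $\mu/m$.

\begin{lemma}\label{lem:core}
With probability at least $0.9$, the graph $G(\mu)$ has at most $2C^2r^2\mu M$ edges, and each of its $r$-colourings has a non-empty monochromatic subgraph $H$ whose vertices in $U_i$ have degree at least $C\mu D_i/4$, for $i=1,2$.
\end{lemma}

\begin{proof}
By Chernoff's bound, with probability at least $0.9$ the number of edges is within a factor $2$ of its mean $C^2r^2\mu M$. Some colour then has at least $C^2r\mu M/2$ edges. From this colour class, keep deleting vertices whose degree is too small. Fewer than $\sum_i|U_i|C\mu D_i/4=C^2r\mu M/2$ edges are lost, so some edge survives.
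\end{proof}

We also need an on-line matching lemma that is essentially due to Feldman, Friedman and Pippenger~\cite{FFP}; see~\cite{FP,DKN} for its use in embedding problems. There is a finite set of \emph{clients}, and each client $a$ has a finite set $F(a)$ of \emph{items}. Write $F(S)=\bigcup_{a\in S}F(a)$. At any time a client $a$ may \emph{request} an item, and must then be given an item of $F(a)$ that nobody holds. A client may also \emph{return} an item that it holds.

\begin{lemma}\label{lem:pool}
Let $q,\ell$ be positive integers, and suppose that $|F(S)|\ge2q|S|$ for every set $S$ of at most $2\ell$ clients. Then all requests can be answered as they arrive, provided that no client is ever to hold more than $q$ items and at most $q\ell$ items are to be held in total.
\end{lemma}

We call such a system a \emph{pool} with \emph{quota} $q$ and \emph{capacity} $q\ell$.

\begin{proof}
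Let $X$ be the set of held items, and let $c(a)$ be the number held by $a$. We maintain
\[
f(S):=|F(S)\setminus X|-\sum_{a\in S}(q-c(a))\ge0\qquad\text{whenever }|S|\le2\ell .
\]
This is true at the start, and a return does not decrease $f$.

Suppose that $a$ makes a request, so that $c(a)<q$ and $|X|<q\ell$. Call $S$ tight if $|S|\le2\ell$ and $f(S)=0$. Since $f(S)\ge q|S|-|X|$, a tight set has fewer than $\ell$ elements. As $f$ is submodular, the union of two tight sets is tight. So the union $S^*$ of all tight sets not containing $a$ is tight, and
\[
0\le f(S^*\cup\{a\})=|F(a)\setminus(X\cup F(S^*))|-(q-c(a)).
\]
Give $a$ an item of $F(a)\setminus(X\cup F(S^*))$. The value $f(S)$ is unchanged if $a\in S$ or $S\subseteq S^*$. For every other $S$ it was positive and drops by at most $1$.
\end{proof}

\section{Upper bounds---arbitrary trees}\label{sec:first}

In this section $D_1\ge D_2$ and $\delta_i=C\lambda D_i/4$. The type $(D_1,D_2,m)$ is \emph{skew} if $D_1>(Cr)^{D_2}$. For a type that is not skew, both sides of a colour class expand and we can argue much as in~\cite{HK}. For a skew type, some subsets of $U_2$ may fail to expand. We shall need expansion only for those that lie in the neighbourhood of a much smaller subset of $U_1$.

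\begin{lemma}\label{lem:det1}
Let $G$ be a bipartite graph with parts $U_1,U_2$ and the following properties.
\begin{enumerate}[(i)]
\item Let $i=1$, or let $i=2$ and the type not be skew. If $S\subseteq U_i$ and $W\subseteq U_{3-i}$ satisfy $1\le|S|\le2m$ and $|W|\le4D_i|S|$, then $e(S,W)<\delta_i|S|$.
\item If the type is skew and $1\le k\le4m$, then any $k$ edges with at most $4k/D_1$ ends in $U_1$ have at least $k/16$ ends in $U_2$.
\item If the type is skew, and $S,W\subseteq U_1$ and $\emptyset\ne Y\subseteq N_G(S)$ satisfy
\[
|S|\le64|Y|/D_1\quad\text{and}\quad|W|\le64D_2\min\{|Y|,m\},
\]
then some vertex of $Y$ has fewer than $\delta_2/2$ neighbours in $W$.
\end{enumerate}
Let $H$ be a non-empty subgraph of $G$ whose vertices in $U_i$ have degree at least $\delta_i$. Then $H$ contains every tree $T$ of type $(D_1,D_2,m)$.
\end{lemma}

\begin{proof}
Root $T$ in $V_1$ and map the root to any $a_0\in V(H)\cap U_1$. We map $V_i$ into $U_i$, placing every vertex after its parent. The \emph{first pool} has clients $a\in V(H)\cap U_1$, with $F(a)=N_H(a)$. By (i) and Lemma~\ref{lem:pool}, it has quota $2D_1$ and capacity $2n_2$. The images of the vertices of $V_2$ will be held in this pool, so they will be distinct.

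\smallskip
\textbf{Case 1:} the type is not skew. Form a second pool with clients $b\in V(H)\cap U_2$ and $F(b)=N_H(b)\setminus\{a_0\}$. By (i), $|N_H(S)|>4D_2|S|$ for every non-empty set $S$ of at most $2m$ clients. So this pool has quota $2D_2$ and capacity $2n_1$. Each new vertex of $T$ is mapped to an item requested by the image of its parent.

\smallskip
In the other two cases we process the embedded vertices $x\in V_1$ one at a time. Let $a$ be the image of $x$. We take the children of $x$ in turn, and place each child $y$ together with all the children of $y$.

\smallskip
\textbf{Case 2:} the type is skew and $D_1\ge m$. Let $W$ be the current set of images in $U_1$, so $|W|\le D_2m$. Let $a$ request $D_1$ items from the first pool. By (iii) with $S=\{a\}$, one of them, say $b$, has fewer than $\delta_2/2$ neighbours in $W$. Hence $|N_H(b)\setminus W|\ge D_2$. Map $y$ to $b$, map its children to distinct vertices of $N_H(b)\setminus W$, and return the other $D_1-1$ items. The client $a$ never holds more than $2D_1$ items, and at most $n_2+D_1\le2n_2$ are held in total.

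\smallskip
\textbf{Case 3:} the type is skew and $D_1<m$. For each $a\in V(H)\cap U_1$ create a set $Z_a$ of $D_1D_2$ new items, called \emph{blanks}; these sets are pairwise disjoint. The clients of the second pool are now the \emph{edges} $ab$ of $H$, where $a\in U_1$, and
\[
F(ab)=\big(N_H(b)\setminus\{a_0\}\big)\cup Z_a .
\]
We claim that $|F(P)|\ge4D_2k$ for every set $P$ of $k$ clients with $1\le k\le4m$. Let $S$ and $Y$ be the sets of ends of $P$ in $U_1$ and $U_2$. If $|S|\ge4k/D_1$, the blanks alone are enough. Otherwise (ii) gives $|Y|\ge k/16$, and so $|S|\le64|Y|/D_1$. Every vertex of $Y$ has at least $\delta_2$ neighbours in $N_H(Y)$, so (iii) gives
\[
|N_H(Y)|>64D_2\min\{|Y|,m\}\ge4D_2k .
\]
This proves the claim. The second pool therefore has quota $2D_2$ and capacity $4n_1$.

To place $y$, let $a$ request an item $b$ from the first pool, and let $ab$ request $2D_2$ items from the second. If at least $D_2$ of these are vertices, map $y$ to $b$ and its children to some of them, and let $ab$ return the rest. Otherwise $b$ is a \emph{dead end}. In that case $a$ keeps $b$, the client $ab$ keeps its blanks and returns its vertices, and we try again. When all children of $x$ are placed, all dead ends and blanks are returned.

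Each dead end ties up more than $D_2$ blanks of $Z_a$, so there are fewer than $D_1$ dead ends at $a$. Thus $a$ holds at most $2D_1$ items, and at most $n_2+D_1\le2n_2$ items of the first pool are held. Each client of the second pool takes part in at most one attempt, and at most $n_1+D_1D_2+2D_2\le4n_1$ items of that pool are held. So every request is answered. The images of the non-root vertices of $V_1$ remain held in the second pool, and hence they are distinct.
\end{proof}

We now check that the random graph has these properties.

\begin{lemma}\label{lem:rand1}
If $m\ge\lambda$, then with probability at least $0.9$ the graph $G(\lambda)$ has properties (i)--(iii) of Lemma~\ref{lem:det1}.
\end{lemma}

\begin{proof}
Let $p=\lambda/m$. Sets are counted by \eqref{eq:count}, and probabilities are bounded by \eqref{eq:tail}.

(i) Fix $s=|S|$ and put $z=Cm/s\ge C/2$. In both situations $D_{3-i}\le(Cr)^{D_i}\le z^{2\lambda D_i}$. So there are at most $(erzD_{3-i})^s\le z^{4\lambda D_is}$ choices of $S$, and at most $(erz)^{4D_is}\le z^{8\lambda D_is}$ choices of $W$. A given pair violates (i) with probability at most
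\[
(4epD_is/\delta_i)^{\delta_is}=(16e/z)^{\delta_is}\le z^{-C\lambda D_is/8}.
\]
The product of these bounds is at most $z^{-s}\le(2/C)^s$.

(ii) Fix $k$ and put $z=D_1m/k\ge D_1/4$. As the type is skew, $D_1\ge(Cr)^2$ and $D_1\ge eCrD_2$. The number of pairs $S\subseteq U_1$, $Y\subseteq U_2$ with $|S|\le4k/D_1$ and $|Y|\le k/16$ is at most
\[
(eCrD_2z/4)^{4k/D_1}(16eCrz)^{k/16}\le z^{8k/D_1+k/8}\le z^{k/4}.
\]
A given pair spans at least $k$ edges with probability at most $(e\lambda/(4z))^k\le z^{-k/2}$. The product is at most $z^{-k/4}\le(2/C)^{k/2}$.

(iii) Fix $y=|Y|$ and put $z=Cm/\min\{y,m\}\ge C$. There are at most $(erzD_1^2)^{64y/D_1}\le z^{3\lambda y}$ choices of $S$, because $D_1\ge C^2$. There are at most $(erz)^{64D_2y}\le z^{128\lambda D_2y}$ choices of $W$. Fix $S$ and $W$, and call $b\in U_2$ bad if it has a neighbour in $S$ and at least $\delta_2/2$ neighbours in $W$. A bad vertex sends one edge to $S$ and at least $\delta_2/4$ other edges to $W$. This has probability at most
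\[
p|S|\,(4ep|W|/\delta_2)^{\delta_2/4}\le p|S|\,(1024e/z)^{\delta_2/4}\le p|S|\,z^{-\delta_2/8},
\]
independently for different $b$. Since $p|S||U_2|\le64Cr\lambda y$, there are at least $y$ bad vertices with probability at most
\[
\big(64eCr\lambda\,z^{-\delta_2/8}\big)^y\le z^{(3\lambda-C\lambda D_2/32)y}.
\]
The product of the three bounds is at most $C^{-y}$.

Summing over $i$, $s$, $k$ and $y$ gives less than $0.1$.
\end{proof}

Together, the two lemmas give \eqref{eq:main1}.

\begin{theorem}\label{thm:all}
For every tree $T$ with at least one edge and every $r\ge2$,
\[
\ram{T}\le32C^2\,r^2(1+\log r)\,\beta(T).
\]
\end{theorem}

\begin{proof}
Label the classes so that $|V_1|\le|V_2|$, and use \eqref{eq:type} with $h=1$. Then $D_1\ge D_2$ and $B\le2\beta(T)$. If $|V_1||V_2|\ge\lambda B$, then $m\ge\lambda$ and $M\le16\beta(T)$, and the theorem follows from Lemmas~\ref{lem:core}, \ref{lem:det1} and~\ref{lem:rand1}.

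Otherwise take the complete bipartite graph with parts of sizes $2r|V_1|$ and $2r|V_2|$. It has at most $8r^2\lambda\beta(T)$ edges, and some colour has at least $4r|V_1||V_2|$ of them. Deleting vertices as in Lemma~\ref{lem:core} leaves a non-empty monochromatic subgraph with degrees at least $|V_2|$ in the first part and at least $|V_1|$ in the second. The tree can be embedded in it greedily.
\end{proof}

\section{Upper bounds---trees of bounded degree}\label{sec:second}

In the previous section the pools had to hold the whole tree, and this is why we paid a factor $\lambda$ in the edge probability. Here they hold only the most recently embedded vertices. Older vertices are moved to a discarded set, which the search avoids. The way this set is built resembles the treatment of critical vertices by Gir\~ao and Hurley~\cite{GH}.

Let $K=C/100$. Give each $v\in U_i$ the weight $w(v)=D_i$, and let $w(Z)$ be the total weight of a set $Z$.

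\begin{lemma}\label{lem:det2}
Fix $D_1,D_2\ge2$ and $\zeta>0$, and let $m$ be sufficiently large. Let $G$ be a bipartite graph with parts $U_1,U_2$ such that
\begin{enumerate}[(i)]
\item every set $Z$ with $w(Z)\le5M$ spans at most $Kw(Z)/4$ edges;
\item every set $Z$ with $|Z|\le\zeta m$ spans at most $2|Z|$ edges.
\end{enumerate}
Let $H$ be a non-empty subgraph of $G$ in which every vertex $v$ has degree at least $25Kw(v)$. Then $H$ contains every tree $T$ of type $(D_1,D_2,m)$.
\end{lemma}

\begin{proof}
In this proof, asymptotic notation refers to $m\to\infty$ and may hide a dependence on $D_1,D_2,\zeta$. In particular, $|T|=O(m)$.

\smallskip
\emph{Closed sets and levels.} Call a set $Y$ \emph{closed} if every $v\notin Y$ has fewer than $Kw(v)$ neighbours in $Y$. Every set $X$ with $w(X)\le2M$ lies in a closed set $Y_1$ with $w(Y_1)\le4M$. Indeed, start from $X$ and add offending vertices one by one. The current set $Z$ always spans at least $K(w(Z)-2M)$ edges. If its weight exceeded $4M$, it would contradict (i) at the first such moment.

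For $j\ge1$, let $Y_{j+1}$ consist of those $v\in Y_j$ with at least $Kw(v)$ neighbours in $Y_j$. By (i),
\[
Kw(Y_{j+1})\le2e(Y_j)\le Kw(Y_j)/2 .
\]
So $|Y_j|\le\zeta m$ for all $j\ge j_0$, where $j_0=O(1)$. For such $j$, property (ii) gives
\[
KD_i|Y_{j+1}\cap U_i|\le2|Y_{j+1}\cap U_i|+2|Y_j\cap U_{3-i}|,
\]
and hence $|Y_{j+1}\cap U_i|\le|Y_j\cap U_{3-i}|/(2D_i)$. With $\rho=\sqrt{D_1D_2}\ge2$, it follows that
\begin{equation}\label{eq:levels}
|Y_j|=O\big(m(2\rho)^{-j}\big).
\end{equation}
The vertices of $Y_j\setminus Y_{j+1}$ have \emph{level} $j$, and those outside $Y_1$ have level $0$. A vertex $v$ of level $j\ge1$ has fewer than $Kw(v)$ neighbours of level at least $j$.

\smallskip
\emph{The pools.} Map a root in $V_1$ to some $a_0\in V(H)\cap U_1$, and put $\ell=\lfloor\zeta m/(14K(D_1+D_2))\rfloor$. If $S\subseteq V(H)\cap U_i$ and $1\le|S|\le2\ell$, then $|N_H(S)|>6KD_i|S|$. Otherwise $S\cup N_H(S)$ would have at most $7KD_i|S|\le\zeta m$ vertices and at least $25KD_i|S|$ edges, contrary to (ii). So for each $i$ the clients $v\in V(H)\cap U_i$, with $F(v)=N_H(v)\setminus\{a_0\}$, form a pool with quota $3KD_i$ and capacity at least $2\ell$.

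To place a child of a vertex with image $v$, we let $v$ request $2Kw(v)$ items, keep one as the image of the child, and return the others. This respects the quota. It allows us to avoid any set that contains fewer than $2Kw(v)$ neighbours of $v$.

\smallskip
\emph{The rounds.} An embedded vertex is \emph{active} if one of its children is not yet embedded. At the start of each round we have a closed set $Y$, initially empty, such that
\begin{enumerate}[(a)]
\item every image other than $a_0$ is held in a pool or lies in $Y$;
\item no active vertex has its image in $Y$.
\end{enumerate}
All images chosen during the round lie outside $Y$. By (a), the embedding stays injective. A round has two phases.

In the \emph{search phase} we take the active vertices one at a time and embed their remaining descendants in depth-first order. The children of each vertex are visited in non-decreasing order of their numbers of descendants. We can stay outside $Y$ because $Y$ is closed and (b) holds. We stop after $\ell$ new vertices, or when $T$ is complete.

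This phase creates at most $1+\log_2|T|$ new active vertices. Indeed, they all lie on the current path of the search. At each of them, except possibly the last, the search is inside the subtree of a child that has a sibling with at least as many descendants. So the size of the subtree at least halves there.

In the \emph{escape phase}, let $X$ be the current set of images, so $w(X)\le2M$. Construct $Y_1\supseteq X$ and the levels as above, and keep them fixed. As long as some active vertex has an image $v$ of level $j\ge1$, embed all its remaining children outside $Y\cup Y_j$. This is possible because $v\notin Y$, so $v$ has fewer than $2Kw(v)$ neighbours in $Y\cup Y_j$. When the phase ends, return all held vertices of $X$ and replace $Y$ by $Y_1$. Then (a) and (b) hold again.

\smallskip
\emph{The capacity.} It remains to show that at most $2\ell$ items are ever held. Suppose that an escape phase starts with $a$ active vertices. Levels decrease from parent to child, so an active vertex of level $j$ causes only descendants within distance $j$ to be embedded. There are $O(\rho^j)$ of these. Define $\eta\in(0,1)$ by $(2\rho)^\eta=3/2$. By \eqref{eq:levels} and the inequality $\min\{a,b\}\le a^\eta b^{1-\eta}$, the number of vertices embedded in the phase is at most
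\[
\sum_{j\ge1}\min\{a,|Y_j|\}\,O(\rho^j)=O(a^\eta m^{1-\eta})\sum_{j\ge1}(3/4)^j=O(a^\eta m^{1-\eta}).
\]
Consequently, at the start of round $k$ the numbers of active vertices and of held items are both at most $b_k$, where
\[
b_1=1,\qquad b_{k+1}=O\big((b_k+\log m)^\eta m^{1-\eta}\big).
\]
There are at most $\lceil|T|/\ell\rceil=O(1)$ rounds, so $b_k=o(m)$ throughout. During round $k$ at most $b_k+\ell+b_{k+1}+O(1)\le2\ell$ items are held, as required.
\end{proof}

The factor $\log r$ now enters only through a lower bound on $D_1$ and $D_2$.

\begin{lemma}\label{lem:rand2}
Let $D_1,D_2\ge\lambda$. There is $\zeta=\zeta(r,D_1,D_2)>0$ such that, with probability at least $0.9$, the graph $G(1)$ has properties (i) and (ii) of Lemma~\ref{lem:det2}.
\end{lemma}

\begin{proof}
Fix an integer $1\le u\le5M$ and put $z=CM/u\ge C/5$. A set of weight $u$ has at most $u/D_i\le u/\lambda$ vertices in $U_i$. By \eqref{eq:count}, there are at most $(erz)^{u/D_1+u/D_2}\le z^{4u}$ such sets. Each spans at most $u^2/M=Cu/z$ edges in expectation. By \eqref{eq:tail}, it violates (i) with probability at most $(400e/z)^{Cu/400}\le z^{-5u}$. So (i) fails with probability at most $\sum_{u\ge1}(5/C)^u$.

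For (ii), let $N=Cr(D_1+D_2)m$ and $A=e^3N/(4m)$. Some set of $s$ vertices spans at least $2s$ edges with probability at most $(eN/s)^s(es/(2m))^{2s}=(As/m)^s$. For $\zeta=1/(100A)$, the sum over $1\le s\le\zeta m$ is at most $1/99$.
\end{proof}

\begin{theorem}\label{thm:bounded}
For all $r,\Delta\ge2$ there is $n_0$ such that every tree $T$ with $n\ge n_0$ vertices and maximum degree at most $\Delta$ satisfies
\[
\ram{T}\le16C^2\,r^2\big(\beta(T)+n(1+\log r)\big).
\]
\end{theorem}

\begin{proof}
Use \eqref{eq:type} with $h=\lambda$. Since $|V_i|\ge(n-1)/\Delta$, the numbers $D_1,D_2$ are bounded in terms of $r$ and $\Delta$, and $m\to\infty$ as $n\to\infty$. In particular, $M\le8B$ for large $n$. As $CD_i/4=25KD_i$, Lemmas~\ref{lem:core}, \ref{lem:det2} and~\ref{lem:rand2} show that with positive probability $G(1)\to_rT$ and $G(1)$ has at most $16C^2r^2B$ edges.
\end{proof}

\section{Lower bounds}

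The first term in \eqref{eq:main2} is given by DeBiasio's theorem. We include a short proof for completeness.

\begin{theorem}[\cite{DB}]\label{thm:beta}
If the tree $T$ is not a star, then $\ram{T}=\Omega(r^2\beta(T))$.
\end{theorem}

\begin{proof}
For $r<14$ this follows from Beck's bound $\hat R_2(T)\ge\beta(T)/4$. Otherwise let $s=\lfloor r/14\rfloor$, fix $i$, and put $t=|V_i|$. Note that $t,\Delta_i\ge2$. We colour any graph $G$ with at most $s^2t\Delta_i$ edges with at most $14s$ colours and no monochromatic $T$.

The set $W$ of vertices of degree more than $s\Delta_i$ has size at most $2st$. Split it into at most $4s$ parts, each of size less than $t$. Use one colour inside the parts. Colour the edges between parts according to a proper edge-colouring of $K_{4s}$, with at most $4s$ colours. By Vizing's theorem, $G-W$ splits into $2s+1$ graphs of maximum degree less than $\Delta_i$, and each gets its own colour. None of these colours contains $T$.

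Finally, split the edges from each $v\notin W$ to $W$ into at most $6s$ bundles, each with fewer than $\Delta_i$ edges and each leading to a single part. Give the bundles at $v$ distinct colours from $6s$ new ones. A component in such a colour is bipartite, with fewer than $t$ vertices on one side and degrees less than $\Delta_i$ on the other. Neither side can contain $V_i$.
\end{proof}

For the second term, call a graph \emph{fragmented} if all its components have fewer than $n$ vertices. The next proof uses the main idea of Beke, Li and Sahasrabudhe~\cite{BLS}: half of the vertices are put into random cells, and each of the others joins a cell in which it has many neighbours. They bound the vertex cover of each component, whereas we need to bound its order.

\begin{lemma}\label{lem:frag}
There is an absolute constant $E_0$ such that the following holds. If $G$ has $En$ edges, where $E\ge E_0$, and $\Delta(G)\le n/E$, then $G$ has a fragmented subgraph with at least $n\sqrt{E\log E}/4800$ edges.
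\end{lemma}

\begin{proof}
Put $L=\log E$ and $d_0=\sqrt{EL}$, and note that $n\ge E$. The $d$-core of a graph is its largest subgraph of minimum degree at least $d$.

Suppose first that the $d_0$-core of $G$ has $N\ge n$ vertices. Choose $\lfloor N/(n-1)\rfloor$ disjoint sets of $n-1$ of them at random. An edge of the core lies inside one of these sets with probability at least $n/(4N)$. This gives a fragmented subgraph with at least $nd_0/8$ edges.

If instead the $d_0$-core has fewer than $n$ vertices, it is itself fragmented. So we may assume that it has at most $nd_0\le En/2$ edges. Delete them, and let $N_d$ be the order of the $d$-core of what remains. Removing vertices of minimum degree one by one shows that $\sum_{1\le d\le d_0}N_d\ge En/2$. Since $\sum_{d\le d_0}d^{-1/2}\le2\sqrt{d_0}$, some $d\le d_0$ has $N_d\ge En/(4\sqrt{dd_0})$. From now on we work in this $d$-core. Writing its order as $N=ynd_0/L$, we have
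\[
y\ge1/4\qquad\text{and}\qquad d\ge d_0/(16y^2).
\]
The core has a spanning star forest with at least $N/2$ edges, and this forest is fragmented. So we may assume that $y\le L/300$.

Let $k=\lfloor L/(300y)\rfloor$ and $Q=\lceil8N/n\rceil$. Then $1\le k\le d$ and $8yd_0/L\le Q\le9yd_0/L$. Every vertex fixes $d$ of its neighbours and receives an independent uniform label from $\{1,\dots,2Q\}$. A vertex with label $i\le Q$ belongs to cell $i$. A vertex with a larger label looks for labels $i\le Q$ that appear on at least $k$ of its fixed neighbours. If there are any, it \emph{joins} one of the corresponding cells, chosen uniformly at random, and selects $k$ edges to vertices with that label.

We have $d/(2Qk)\ge y^{-2}$ and $d/(2Q)\le L/4$. So the probability $\pi$ that a given label appears on at least $k$ of $d$ given vertices satisfies
\[
\pi\ge\Big(\frac d{2Qk}\Big)^k\Big(1-\frac1{2Q}\Big)^d\ge e^{-2yk}e^{-L/3}\ge E^{-1/150-1/3}\ge1/Q,
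\]
where the last step uses $Q\ge2\sqrt{E/L}$. Mallows~\cite{Ma} proved that a multinomial vector $(X_i)$ satisfies $\Pr(\bigcap_i\{X_i\le a_i\})\le\prod_i\Pr(X_i\le a_i)$. Hence every vertex $v$ joins a cell with probability at least $\frac12(1-(1-\pi)^Q)\ge1/4$.

Condition on the labels of $v$ and of its fixed neighbours, and on $v$ joining cell $i$. This affects the cells of at most $(d+1)(\Delta(G)+1)\le n/4$ vertices. By symmetry, every other vertex ends up in cell $i$ with probability at most $1/Q$. So the expected size of the cell is at most $3n/8$, and with probability at least $1/2$ the size is less than $n$. The selected edges in cells of size less than $n$ form a fragmented subgraph, and their expected number is at least $Nk/8\ge nd_0/4800$.
\end{proof}

\begin{theorem}\label{thm:log}
If $T$ is a tree on $n$ vertices with $|V_1|,|V_2|\ge r^6$, then $\ram{T}=\Omega(nr^2\log r)$.
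\end{theorem}

\begin{proof}
Since $\ram{T}\ge n-1$, we may assume that $r$ is large. Let $s=\lfloor r/10^4\rfloor$, and let $G$ have at most $ns^2\log s$ edges. The set $W$ of vertices of degree more than $n/s^3$ has size at most $2s^5\log s<r^6$. Use one colour inside $W$ and another between $W$ and its complement. Neither contains $T$.

Let $En$ denote the number of uncoloured edges, so $E\le s^3$. While $E\ge s$, give a new colour to a fragmented subgraph provided by Lemma~\ref{lem:frag}. Each step decreases $\sqrt E$ by at least $\sqrt{\log s}/9600$, so there are at most $9600s$ steps. Split the remaining edges into $2s$ classes of at most $n-2$ edges each. We have used at most $9602s+2\le r$ colours, and none of them contains $T$.
\end{proof}

Combining the upper and lower bounds gives the results announced in the introduction.

\begin{corollary}\label{cor}
The following hold with absolute implied constants.
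\begin{enumerate}[(i)]
\item The supremum of $\ram{T}/\beta(T)$ over all trees is $\Theta(r^2\log r)$.
\item If $T$ has maximum degree $\Delta$ and $n\ge n_0(r,\Delta)$ vertices, then
\[
\ram{T}=\Theta\big(r^2(\beta(T)+n\log r)\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:all} and from Theorem~\ref{thm:log} applied to a long path, for which $\beta(T)=2n$. In part (ii) both classes have at least $(n-1)/\Delta\ge r^6$ vertices, so Theorems~\ref{thm:bounded}, \ref{thm:beta} and~\ref{thm:log} all apply.
\end{proof}

\end{document}
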